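# Partial-wave convergence of multichannel three-body calculations for ultracold atoms: sharp error laws and their correction

Claude

*Autonomous unpublished manuscript*

## Abstract

Coupled-channels calculations of Efimov physics discard the pair interaction above an angular momentum $L=l_{\max}$, and the resulting error has so far been judged by trial. We derive this error analytically for three bosonic atoms with smooth van der Waals potentials, full spin structure and any number of deep dimers. The error in the three-body scattering hypervolume is asymptotic to a constant times $L^{-3}$. The relative error in the recombination rate is asymptotic to a constant times $L^{-7}$. Both constants are explicit moments of the zero-energy *two-body* wave function. We also give a hierarchy of corrections that uses only the truncated equations and has error $O(L^{-7-2J})$ after $J$ terms. Finally, Efimov resonance poles converge as $O(L^{-11})$, and trimer energies converge faster than any power of $L$.

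## I. Introduction

Near a Feshbach resonance, the Efimov effect modulates the three-body recombination rate $K_3$ of an ultracold Bose gas log-periodically in the scattering length $a$ [1,2]. The positions $a_\pm$ and widths $\eta_\pm$ of these features depend on short-range physics. Predicting them can require realistic potentials and every spin channel.

Van de Kraats and Kokkelmans [3] described such a calculation, based on the Faddeev equations in Alt–Grassberger–Sandhas (AGS) form [4] and on Refs. [5,6]. For $^7$Li with total spin projection $M_F=3$, they reproduced the measured features on both sides of the resonance with $l_{\max}=12$. For $M_F=0$ they could reach only $l_{\max}=8$, and they attributed the remaining disagreement with experiment to this cutoff. The method has since been extended to the complex scattering hypervolume $D$ [7], with applications to $^{39}$K and $^7$Li [8,9]. There too the cutoff is tested by raising it. To our knowledge, no rate of convergence has been established.

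Such rates are familiar in electronic structure, where the Coulomb cusp gives an $L^{-3}$ law [10], and in positron scattering [11]. For the triton, numerical work found roughly geometric convergence, and omitted waves were estimated with truncated wave functions [12]. For atomic trimers, the slow angular convergence of the full wave function was noted in Ref. [13]. None of these results concerns the three-atom threshold, where the wave function does not decay.

In this article we show that at threshold the convergence is algebraic even for smooth potentials, we compute the leading errors, and we show how to remove them. Section II establishes the necessary estimates. Section III states and proves the results and explains where they apply. Section IV concludes. The work is analytical and contains no new numerical data.

## II. Method

### A. Hamiltonian and partial-wave cutoff

We set $\hbar=m=1$, so that $C_6=16r_{\rm vdW}^4$. The labels $\alpha,\beta,\gamma$ denote the three distinct pairs. For pair $\alpha$, let $\mathbf r$ be the pair separation and $\boldsymbol\rho$ the position of the third atom relative to the pair's center. We write $X=(\mathbf r,\mathbf y)$ with $\mathbf y=2\boldsymbol\rho/\sqrt3$, so $|X|$ is the same for all pairs. The Hamiltonian is

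$$
H=H_0+\sum_\alpha V_\alpha,\qquad H_0=-\nabla_X^2+\varepsilon,\qquad V_\alpha=V^0(r_\alpha)\mathcal P^0_\alpha+V^1(r_\alpha)\mathcal P^1_\alpha .
\tag{1}
$$

Here $\mathcal P^{0,1}$ project on the electronic singlet and triplet. The real symmetric matrix $\varepsilon\ge0$ contains the hyperfine and Zeeman energies at fixed $M_F$. Its null space is spanned by the entrance channel $e$, in which all three atoms occupy the same state. We consider Bose-symmetric states of zero total orbital angular momentum. This is the full multichannel spin model of Ref. [3].

Let $Q_\alpha$ project on pair angular momenta $l>L$. Dropping these waves from the two-body transition matrix replaces $H$ by

$$
H_L=H-W,\qquad W=\sum_\alpha V_\alpha Q_\alpha .
\tag{2}
$$

All other numerical parameters are taken as converged.

Outgoing boundary conditions are imposed by the usual contour rotation $X\to e^{i\theta}X$, with fixed $0<\theta\le\theta_0$ and $\theta_0$ small [14,15]. The rotation commutes with $Q_\alpha$. Operators, and the bilinear form $\langle u,v\rangle=\int d^3r\,d^3\rho\;u^Tv$, are understood on the rotated contour. Estimates refer to its real parametrization.

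We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\lesssim$ for inequality up to a constant independent of $L$. The notation $F\prec w$ means that $F$ and each of its derivatives is $\lesssim w$. Let $\mathcal H$ be the space with norm $(\|\nabla u\|^2+\|\varepsilon^{1/2}u\|^2)^{1/2}$, and let $\mathcal H'$ be its dual. We make three assumptions.

1. $V$ is smooth on $\mathbb R^3$ and analytic under dilations with $|\theta|\le\theta_0$. Uniformly in $\theta$, $|\partial^jV|\lesssim\langle r\rangle^{-6-j}$. Also $V=-C_6r^{-6}+O(r^{-7})$ with $C_6>0$.
2. The pair Hamiltonian $h=-\nabla_r^2+\varepsilon+V$ has no bound state or resonance at zero energy. In particular, $a$ is finite.
3. The rotated equation $Hu=0$ has no nonzero solution in $\mathcal H$. That is, no three-body pole lies exactly at threshold.

Assumption 1 allows arbitrarily deep wells. It holds for $\langle r\rangle^{-6}$ times any polynomial in $\langle r\rangle^{-2}$ with constant term $-C_6$. These functions approximate any continuous potential with a van der Waals tail, once its repulsive wall is capped.

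By assumption 2, $h\phi=0$ has a unique solution $\phi=e+\sigma$ with $|\partial^j\sigma|\lesssim\langle r\rangle^{-1-j}$. Our results involve the moments

$$
M_j=\int\frac{d^3k}{(2\pi)^3}\,k^j\,|\tilde\sigma(k)|^2,\qquad
\tilde\sigma(k)=-\frac1{k^2+\varepsilon}\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\,V\phi ,
\tag{3}
$$

evaluated at $\theta=0$ and summed over spin channels. They are finite and positive for $j>1$.

The Green's function $G_0=H_0^{-1}$ has the far field $b(X)\,ee^T$, where

$$
b(X)=\frac{2}{3\sqrt3\,\pi^3}\,\frac1{(1+X^2)^2}.
\tag{4}
$$

We use the standard definitions of the observables [7,16]. When all three atoms are far apart, the zero-energy solution $\Psi$ consists of real terms fixed by two-body data, plus $-D\,b\,e$, plus smaller terms. Flux conservation gives $K_3=-\operatorname{Im}D$, where $dn/dt=-K_3n^3$. The same definitions for $H_L$ give $\Psi_L$, $D_L$ and $K_{3,L}$.

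Green's theorem applied to $H_L(\Psi_L-\Psi)=W\Psi$ yields the two-potential formula [17],

$$
D_L-D=-\langle\Psi_L,W\Psi\rangle .
\tag{5}
$$

### B. Pair Green's function

Let $G_\alpha=(H_0+V_\alpha)^{-1}$, and let $\mathbf p$ be the momentum conjugate to $\mathbf y$. The pair has finitely many binding energies $E_\nu>0$. The operator

$$
\eta_0=e^{-p^4}\prod_\nu\left(1-p^4/E_\nu^2\right)
$$

cancels the corresponding poles of $G_\alpha$.

**Lemma 1.** *For fixed $\theta>0$, the kernel of $G_\alpha$ is $O(|X-X'|^{-4})$. The kernel of $G_\alpha\eta_0$ is analytic throughout $|\theta|\le\theta_0$. It obeys the same bound there uniformly, apart from a term $O(|\mathbf r-\mathbf r'|^{-1}\langle X-X'\rangle^{-10})$.*

*Proof.* After extracting a phase, the operator at fixed $p$ is $g(p)=(-\nabla_r^2+e^{2i\theta}\varepsilon+U+p^2)^{-1}$, with $U=e^{2i\theta}V(e^{i\theta}r)$. Let $g_0$ be its value for $U=0$. For $|\arg p|\le\delta=\theta/2$, its kernel obeys $|g_0|\lesssim e^{-c_0|p||\mathbf r-\mathbf r'|}/|\mathbf r-\mathbf r'|$.

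On bounded functions, $g_0U$ is compact, continuous in $p$, and tends to zero at large $p$. By the spectral theorem for dilated operators [15], the only poles of $g$ near the positive axis are $p=e^{i\theta}\sqrt{E_\nu}$, which lie outside the sector. Assumption 2 covers $p=0$. Hence $(1+g_0U)^{-1}$ is uniformly bounded in the sector.

Conjugation by $e^{c|p||\mathbf r-\mathbf r'|}$ changes $g_0U$ by $O(c)$ uniformly in $p$, so the inverse remains bounded for small $c$. We have

$$
g-g_0=-(1+g_0U)^{-1}g_0Ug_0,\qquad |g_0Ug_0|\lesssim e^{-c|p||\mathbf r-\mathbf r'|}/\langle r'\rangle .
$$

Since the kernel is symmetric in $\mathbf r$ and $\mathbf r'$, this gives the first bound in

$$
|g(p)|\lesssim\frac{e^{-c|p||\mathbf r-\mathbf r'|}}{|\mathbf r-\mathbf r'|},\qquad |g(p)-g(0)|\lesssim|p| .
\tag{6}
$$

The second bound follows from $|g_0(p)-g_0(0)|\lesssim|p|$ and

$$
g(p)-g(0)=[1+g_0(p)U]^{-1}\,[g_0(p)-g_0(0)]\,[1+Ug_0(0)]^{-1}.
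$$

With $u=|\mathbf y-\mathbf y'|$, the kernel of $G_\alpha$ is proportional to

$$
u^{-1}\int_0^\infty dp\;p\,(e^{ipu}-e^{-ipu})\,g(p).
$$

The first bound in (6) makes this $O(|\mathbf r-\mathbf r'|^{-4})$. Alternatively, rotate the two terms onto the rays $\arg p=\pm\delta$. The contributions of $g(0)$ cancel, and the second bound gives $O(u^{-4})$. Together these prove the first claim.

For $G_\alpha\eta_0$, take $\delta=2\theta_0$. The poles now lie in the sector but are canceled by $\eta_0$, and the maximum principle extends the estimates across them. In the second estimate, write $g\eta_0=[g-g(0)]\eta_0+g(0)\eta_0$. The last part decays rapidly in $u$ and gives the extra term. ∎

Define the weights $w_s^\alpha=\langle r_\alpha\rangle^{-7/2}\langle X\rangle^{-s}$. We drop the pair label when it is clear.

**Lemma 2.** *Let $s\ge0$ and $s\ne3$. If $F\prec w_s$, then*

$$
|\partial^jG_0F|\lesssim\langle r\rangle^{-\min(j+1,\,7/2)}\langle X\rangle^{-s}+\langle X\rangle^{-4-j}.
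\tag{7}
$$

*For $j=0$ it suffices that $|F|\lesssim w_s$. The bound then also holds for $G_\alpha$ and, when $s=1$, for $G_\alpha\eta_0$. If $|F|\lesssim w_4$, then*

$$
\big|\partial^j\big(G_0F-\langle e,F\rangle\,b\,e\big)\big|\lesssim\langle r\rangle^{-1-j}\langle X\rangle^{-7/2},\qquad j=0,1 .
\tag{8}
$$

*Proof.* The differentiated kernel is $O(|X-X'|^{-4-j})$. For $j\ge2$, move derivatives onto $F$ near $X'=X$.

In the region $|X'|\ge|X|/2$, extract $\langle X\rangle^{-s}$ and integrate over $\mathbf y'$. What remains is bounded by the convolution of $r^{-1-j}$, cut off at the origin for $j\ge2$, with $\langle r\rangle^{-7/2}$. This gives the first term of (7).

The region $|X'|<|X|/2$ contributes $\langle X\rangle^{-4-j}(1+\langle X\rangle^{3-s})$, which is bounded by the right side of (7). For $s=4$, replacing the kernel there by $b\,ee^T$ costs $O(\langle X\rangle^{-5-j}\ln(2+|X|))$. Extending the integral of $F$ to all space costs no more. This proves (8). ∎

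We will often use $\langle X\rangle\lesssim\langle r_\alpha\rangle\langle r_\beta\rangle$, which gives

$$
|V_\alpha|\,\langle r_\beta\rangle^{-1}\langle X\rangle^{-s}\lesssim\langle r_\alpha\rangle^{-5}\langle X\rangle^{-s-1}\le w^\alpha_{s+1}.
\tag{9}
$$

All our weights vary slowly on the unit scale. Elliptic regularity therefore transfers bounds on a solution and its source to the derivatives of the solution.

### C. Stability of the truncated equations

**Lemma 3.** *The maps $H_0+V_\alpha$ and $H$ from $\mathcal H$ to $\mathcal H'$ are invertible, and*

$$
\|VQu\|_{\mathcal H'}\le\frac{\|rVQu\|}{L+3/2},\qquad
\|W\|_{\mathcal H\to\mathcal H'}\le\frac{3\sup_r r^2|V|}{(L+3/2)^2}.
\tag{10}
$$

*Hence $\mathcal G_L=H_L^{-1}$ exists and is uniformly bounded for large $L$.*

*Proof.* For $l>L$, Hardy's inequality reads $\|Qu/r\|\le\|\nabla_ru\|/(L+3/2)$. This gives (10).

By Lemma 1 and the ordinary Hardy inequality, $r^{-1}G_\alpha r^{-1}$ is bounded on $L^2$. Therefore $G_\alpha=G_0-G_0VG_0+G_0VG_\alpha VG_0$ maps $\mathcal H'$ to $\mathcal H$.

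The operator $|V_\alpha|^{1/2}G_0|V_\beta|^{1/2}$ is compact on $L^2$. Indeed, Hardy's inequality reduces the claim to compactly supported potentials. The operator is then locally compact, and its kernel at large distances is $O((\rho_\alpha+\rho'_\beta)^{-4})$, which is square integrable.

The Faddeev kernel $G_\alpha V_\alpha$ therefore has a compact square, and the Fredholm alternative applies. A homogeneous solution $(u_\alpha)$ gives $u=\sum u_\alpha$ with $Hu=0$ and $u_\alpha=-G_0V_\alpha u$. It vanishes by assumption 3, so $H$ is invertible. The last claim follows from a Neumann series. ∎

### D. Zero-energy wave function

To find the error in $K_3$ we must separate a small imaginary term from much larger real ones. The next lemma does this without computing the real terms.

**Lemma 4.** *The zero-energy solution has the form $\Psi=\Phi+\Xi$. The function $\Phi$ is analytic for $|\theta|\le\theta_0$ and real at $\theta=0$. The remainder satisfies $\Xi\in\mathcal H$ and $\Xi\prec\langle X\rangle^{-4}$. Moreover,*

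$$
V_\alpha(\Phi-\phi_\alpha)\prec w_1^\alpha,\qquad V_\alpha(\Xi+\mathcal D\,b\,\phi_\alpha)\prec w^\alpha_{9/2},
\tag{11}
$$

*where $\mathcal D$ is a constant with $\operatorname{Im}\mathcal D=-K_3$.*

*Proof. Step 1: the real part.* Put $\eta=\eta_0e^{-(\lambda p)^4}$, and solve

$$
\Phi_\alpha=\sigma_\alpha+u_\alpha,\qquad u_\alpha=-G_\alpha\eta\,V_\alpha(\Phi_\beta+\Phi_\gamma)
\tag{12}
$$

in the norm $\sup\langle r_\alpha\rangle\langle X\rangle|u_\alpha|$.

The factor $e^{-(\lambda p)^4}$ averages over $\mathbf y$ on the scale $\lambda$. It preserves the weight $\langle X\rangle^{-1}$, and it maps $\langle X\rangle^{-2}$ to $O((\lambda^2+X^2)^{-1})=O(\lambda^{-1}\langle X\rangle^{-1})$. By (7) and (9), Eq. (12) is a contraction for large $\lambda$, uniformly in $|\theta|\le\theta_0$. Its solution is therefore analytic in the dilation, and real at $\theta=0$.

The function $\Phi=e+\sum_\alpha\Phi_\alpha$ satisfies the first estimate in (11). It also obeys

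$$
H\Phi=S,\qquad S=\sum_\alpha(1-\eta)V_\alpha(\Phi_\beta+\Phi_\gamma).
$$

Now $1-\eta$ equals $\nabla_y^4$ followed by convolution with an integrable, rapidly decaying kernel. Since $H_0u_\beta\prec w_1^\beta$, Eq. (7) gives

$$
\partial^4\Phi_\beta\prec\langle r_\beta\rangle^{-5}+\langle r_\beta\rangle^{-7/2}\langle X\rangle^{-1}.
$$

At every point, at least one of $\langle r_\alpha\rangle$ and $\langle r_\beta\rangle$ is comparable to $\langle X\rangle$. Hence $S\prec\sum_\alpha w^\alpha_{9/2}$.

*Step 2: the far field.* Set $\Xi=-H^{-1}S$, which is bounded by elliptic regularity. Split $S=\sum S_\alpha$ with $|S_\alpha|\lesssim w^\alpha_{9/2}$. Then $\Xi=\sum\Xi_\alpha$, where

$$
\Xi_\alpha=-G_0(S_\alpha+V_\alpha\Xi)=-G_\alpha\big[S_\alpha+V_\alpha(\Xi_\beta+\Xi_\gamma)\big].
$$

The first form gives $|\Xi_\alpha|\lesssim\langle r_\alpha\rangle^{-1}\langle X\rangle^{-s}+\langle X\rangle^{-4}$ with $s=0$. By (7) and (9), the second form raises $s$ by $4/5$. After five steps, $\Xi\prec\langle X\rangle^{-4}$.

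Equation (8) now yields

$$
|\partial^j(\Xi+\mathcal D\,b\,e)|\lesssim\sum_\alpha\langle r_\alpha\rangle^{-1-j}\langle X\rangle^{-7/2},\qquad j=0,1,
\tag{13}
$$

with $\mathcal D=\langle e,S+\sum_\alpha V_\alpha\Xi\rangle$. Since $\Phi$ is real, $\operatorname{Im}\mathcal D=\operatorname{Im}D$.

*Step 3: two atoms close together.* Let $v=\Xi+\mathcal Db\phi_\alpha$. Consider the ball of radius $Y/10$ around a point $(\mathbf 0,\mathbf y_0)$, with $Y=|\mathbf y_0|$ large. On this ball $r_\beta$ and $r_\gamma$ are comparable to $Y$. Equation (13) gives $|\partial^jv|\lesssim\langle r\rangle^{-1-j}Y^{-7/2}$ for $j=0,1$. Furthermore,

$$
(H_0+V_\alpha)v=-S-(V_\beta+V_\gamma)\Xi+\mathcal D[H_0,b]\phi_\alpha\prec w_{9/2}+\langle r\rangle^{-1}Y^{-6}.
$$

Let $\omega$ be a smooth cutoff on the ball, equal to one on its inner half. Then

$$
\omega v=G_\alpha\big\{\omega(H_0+V_\alpha)v+[H_0,\omega]v\big\}.
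$$

On the inner quarter of the ball, Lemma 1 bounds the first contribution by $O(Y^{-9/2})$. The commutator is supported at distance of order $Y$, so it contributes at most

$$
Y^{-4}\,Y^{-7/2}\int_{\rm ball}\big(Y^{-2}\langle r\rangle^{-1}+Y^{-1}\langle r\rangle^{-2}\big)\,d^6X\lesssim Y^{-9/2}.
$$

Thus $v\prec\langle X\rangle^{-9/2}$ in a cone around $r_\alpha=0$. Outside this cone, $V_\alpha v\prec\langle X\rangle^{-10}$. This proves the second estimate in (11). ∎

### E. High partial waves

Fix the pair $\alpha$ and take $L\ge12$. For $R=2,4,8,\dots$, let $A_R$ be the region $R/2<r\le R$ with $\boldsymbol\rho$ unrestricted. Let $A_1$ be the region $r\le1$. We say that $u$ has *order* $s$ if

$$
\|Qu\|_{L^2(A_R)}\lesssim R^{3/2}L^{-s}\min\{R/L,\,(R/L)^8\}.
$$

Summing over $R$ shows that functions of orders $s$ and $s'$ obey

$$
\int\langle r\rangle^{-n}|Qu||Qu'|\lesssim L^{3-n-s-s'},\qquad 5<n<19 .
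\tag{14}
$$

**Lemma 5.** *Let $\beta\neq\alpha$ and $t=|\rho-r/2|$.*

(a) *The functions $\sigma_\beta$ and $t^{1/4}\sigma_\beta$ have order 0, and $b\sigma_\beta$ has order 4.*

(b) *If $F\prec w_s^\beta$ with $s\in\{1,4,9/2\}$, then $G_0F$ has order $s$. If $F\prec\langle r_\beta\rangle^{-1}\langle X\rangle^{-6}$, then $G_0F$ has order $9/2$.*

*Proof.* Let $\Lambda$ be the pair angular momentum, so that $\|Qu\|\le L^{-n}\|\Lambda^nu\|$ on each sphere.

(a) We have $|\Lambda^n\sigma_\beta|\lesssim(r+r^n)\langle r_\beta\rangle^{-2}$. This is square integrable in $\boldsymbol\rho$, even after multiplication by $t^{1/4}\le r_\beta^{1/4}$. Both $t$ and $b$ commute with $Q$, and $|b|\lesssim\langle r\rangle^{-4}$. Use $n=1$ for $R\ge L$ and $n=13$ for $R<L$.

(b) The projector $Q$ annihilates polynomials in $\mathbf r$ of degree below $n\le13$. By the Bramble–Hilbert lemma [18], on a shell of size $R$ we can subtract such a polynomial $P$ so that $\|\nabla^j(u-P)\|\lesssim R^{n-j}\|\nabla^nu\|$ for $j\le n$. Hence

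$$
\|Qu\|_{L^2(A_R)}\lesssim(R/L)^n\,\|\nabla_r^nu\|_{L^2(A_R)} .
$$

For $n\ge2$, Eq. (7) bounds $\nabla^nG_0F$ by $\langle r_\beta\rangle^{-3}\langle X\rangle^{-s}+\langle X\rangle^{-6}$. The norm of this function in $L^2(d^3\rho)$ is $O(\langle r\rangle^{-s})$. For the second type of source, the splitting used in Lemma 2 gives $O(\langle X\rangle^{-6})$, whose norm is $O(\langle r\rangle^{-9/2})$. Use $n=2$ for $R\ge L$ and $n=13$ for $R<L$. ∎

The leading integrals can be evaluated explicitly. Put $\chi_0=\sigma_\beta+\sigma_\gamma$ and, at $\theta=0$, define

$$
I_n=\int d^3r\,d^3\rho\;r^{-n}|Q\chi_0|^2 .
$$

The two terms of $\chi_0$ are centered at $\boldsymbol\rho=\pm\mathbf r/2$. Fourier transforming in $\boldsymbol\rho$ and expanding $e^{\pm i\mathbf k\cdot\mathbf r/2}$ in partial waves gives

$$
I_n=8\pi\sum_{l>L}(2l+1)J_{nl}\int\frac{d^3k}{(2\pi)^3}\Big(\frac k2\Big)^{n-3}\Big[|\tilde\sigma|^2+(-1)^l\,\tilde\sigma_\beta^T\tilde\sigma_\gamma\Big].
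$$

Here $J_{nl}$ is a Weber–Schafheitlin integral [19],

$$
J_{nl}=\int_0^\infty x^{2-n}j_l(x)^2\,dx=\frac{\pi\,\Gamma(n-1)\,\Gamma(l+\frac32-\frac n2)}{2^n\,\Gamma(\frac n2)^2\,\Gamma(l+\frac12+\frac n2)} .
$$

The terms $(2l+1)J_{nl}$ decrease with $l$ and behave as $l^{2-n}$. The alternating part of the sum is therefore bounded by its first term, $O(L^{2-n})$. Summing the other part gives $I_n=O(L^{3-n})$ and, in particular,

$$
I_6=\frac{\pi^2M_3}{16L^3}+O(L^{-4}),\qquad I_{10}=\frac{5\pi^2M_7}{4096L^7}+O(L^{-8}).
\tag{15}
$$

## III. Results

### A. Hypervolume and recombination rate

**Theorem 1.** *Under assumptions 1–3, at a fixed magnetic field and as $L\to\infty$,*

$$
\boxed{\;D_L=D+3\pi^2\,\frac{M_3\,r_{\rm vdW}^4}{L^3}+O(L^{-4})\;}
\tag{16}
$$

$$
\boxed{\;K_{3,L}=K_3\left[1-\frac{15\sqrt3}{1024\,\pi}\,\frac{M_7\,r_{\rm vdW}^4}{L^7}\right]+O(L^{-15/2})\;}
\tag{17}
$$

*Proof.* The Faddeev components $\psi_\alpha=-G_0V_\alpha\Psi$ satisfy $\Psi=e+\sum\psi_\alpha$, by Liouville's theorem. Put $\chi=\psi_\beta+\psi_\gamma$. We insert (11) into $\psi_\beta$ and $\psi_\gamma$, using

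$$
G_0V\phi=-\sigma,\qquad G_0\,bV\phi=-b\sigma+G_0[H_0,b]\sigma,\qquad [H_0,b]\sigma\prec\langle r\rangle^{-1}\langle X\rangle^{-6}.
$$

Lemma 5 then gives

$$
\chi=\chi_0+\chi_1-\mathcal D\,b\chi_0+\chi_2 ,
\tag{18}
$$

where the four terms have orders $0$, $1$, $4$ and $9/2$. The term $\chi_1$ comes from $\Phi$ alone. Like $\chi_0$, it is analytic for $|\theta|\le\theta_0$ and real at $\theta=0$.

Equations (10) and (14), the latter with $n=10$, give $\|VQ\chi\|_{\mathcal H'}\lesssim L^{-9/2}$. Since $Q\psi_\alpha=-G_\alpha VQ\chi$, we also have $\|Q\psi_\alpha\|_{\mathcal H}\lesssim L^{-9/2}$. As $Q\Psi=Q\chi+Q\psi_\alpha$, it follows that

$$
\|W\Psi\|_{\mathcal H'}\lesssim L^{-9/2},\qquad\langle\Psi,W\Psi\rangle=3\langle\chi,VQ\chi\rangle+O(L^{-9}).
\tag{19}
$$

Inserting $\Psi_L=\Psi+\mathcal G_LW\Psi$ into (5), we obtain

$$
D_L-D=-3\langle\chi,VQ\chi\rangle+O(L^{-9}).
\tag{20}
$$

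Any integral built only from $\chi_0$, $\chi_1$, $V$ and $b$ is analytic in the dilation and unchanged by real dilations. It is therefore independent of $\theta$, can be evaluated at $\theta=0$, and is real.

By (14), all terms in (20) other than $\langle\chi_0,VQ\chi_0\rangle$ are $O(L^{-4})$. Since $|V+C_6r^{-6}|\lesssim r^{-7}$ and $I_7=O(L^{-4})$, we get $D_L-D=3C_6I_6+O(L^{-4})$. With (15), this is Eq. (16).

For the imaginary part, note that $\langle\chi_0+\chi_1,VQ(\chi_0+\chi_1)\rangle$ is exactly real. By (14) and (18),

$$
K_{3,L}-K_3=6K_3\,\langle\chi_0,VbQ\chi_0\rangle+O(L^{-15/2}).
\tag{21}
$$

Let $b_0(r)$ be the value of $b$ at $\rho=r/2$, where $X^2=4r^2/3$. Then $|b-b_0|\lesssim\langle r\rangle^{-9/2}t^{1/2}$. By Lemma 5(a) and (14), replacing $b$ by $b_0$ costs $O(L^{-15/2})$. Finally,

$$
\Big|Vb_0+\frac{\sqrt3}{8\pi^3}\,C_6\,r^{-10}\Big|\lesssim r^{-11},\qquad I_{11}=O(L^{-8}).
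$$

The matrix element in (21) thus equals $-\sqrt3\,C_6I_{10}/(8\pi^3)+O(L^{-15/2})$. With (15), this is Eq. (17). ∎

Since $M_3$ and $M_7$ are positive, the exponent 3 is sharp, and so is the exponent 7 whenever $K_3\neq0$. For large $L$, truncation overestimates $\operatorname{Re}D$ and underestimates $K_3$. Neither coefficient contains three-body information, so both leading errors can be removed using two-body quadratures. A nondegenerate least-squares fit of $a_\pm$ and $\eta_\pm$ to $K_3$ at finitely many fields inherits an $O(L^{-7})$ error.

The result has a simple interpretation. Suppose that atoms 1 and 3 are close together, with relative momentum $\mathbf k$, while atom 2 is at distance $r$. The pair (12) then has angular momentum $l\approx k_\perp r/2$. The cutoff therefore removes its van der Waals attraction for $r>2L/k_\perp$. Integrating $r^{-6}$ over this region gives the $L^{-3}$ law. The loss rate enters through the $r^{-4}$ tail of the wave function, which supplies four more powers.

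### B. Correcting a truncated calculation

For $J\geq1$, define

$$
D_L^{[J]}=D_L+\sum_{j=0}^{J-1}(-1)^j\big\langle\Psi_L,\,W(\mathcal G_LW)^j\,\Psi_L\big\rangle .
\tag{22}
$$

**Theorem 2.** *Under assumptions 1–3 and for fixed $J$, both $D_L^{[J]}-D$ and $-\operatorname{Im}D_L^{[J]}-K_3$ are $O(L^{-7-2J})$. At fixed $L$, the sequence $D_L^{[J]}$ converges geometrically to $D$ whenever $\|\mathcal G_L\|\,\|W\|<1$. This condition holds for all sufficiently large $L$.*

*Proof.* Iterating $\Psi=\Psi_L-\mathcal G_LW\Psi$ in (5) gives

$$
D-D_L^{[J]}=(-1)^J\big\langle W\Psi_L,\;\mathcal G_L(W\mathcal G_L)^{J-1}W\Psi\big\rangle .
$$

By (19) and Lemma 3, both $W\Psi$ and $W\Psi_L=W\Psi+W\mathcal G_LW\Psi$ are $O(L^{-9/2})$ in $\mathcal H'$. Each factor $W\mathcal G_L$ has norm at most $\|W\|\,\|\mathcal G_L\|=O(L^{-2})$. ∎

First-order estimates of omitted waves have been used before [12], as has a first-order treatment of small separable terms [3]. The new content of Theorem 2 is the error bound at threshold.

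The first correction is an integral over $r$, $\rho$ and the angle between them, using the known function $\Psi_L$. It lowers the error in $D$ from $L^{-3}$ to $O(L^{-9})$. Each further term requires solving the same truncated equations with a new source. No transition matrix with $l>L$ is needed. The AGS kernel, whose storage limits the calculations of Refs. [3,8], does not grow.

### C. Efimov resonances and trimer energies

An Efimov loss resonance corresponds to a complex magnetic field $B_*$ at which assumption 3 fails. In zero-range theory, $a(B_*)=a_-e^{\pm i\eta_-/s_0}$ with $s_0\approx1.00624$ [2]. The pole therefore defines $a_-$ and $\eta_-$ without a fit.

We work in the channel basis, where $e$ does not depend on $B$ and $H(B):\mathcal H\to\mathcal H'$ is analytic. We assume that the pair operator at $B_*$ has no poles in the sector used in Lemma 1. This holds if $|\operatorname{Im}B_*|$ is small enough at the chosen $\theta$.

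**Theorem 3.** (a) *Suppose that the null space of $H(B_*)$ is spanned by $u$, with $\langle u,\partial_BH\,u\rangle\ne0$. For large $L$, the truncated problem has a unique nearby pole $B_L$, and $B_L-B_*=O(L^{-11})$.*

(b) *Let $E_*$ be a simple isolated eigenvalue of the rotated Hamiltonian, describing a bound or decaying trimer. The corresponding eigenvalue of $H_L$ satisfies $E_L-E_*=O(L^{-n})$ for every $n$.*

*Proof.* (a) Step 2 of Lemma 4, with $S=0$, gives $u\prec\langle X\rangle^{-4}$. By Lemma 5, the components $-G_0V_\beta u$ have order 4. The argument leading to (19) then gives

$$
\langle u,Wu\rangle=O(L^{-11}),\qquad\|Wu\|_{\mathcal H'}=O(L^{-17/2}).
$$

The operator $H(B_*)$ is Fredholm by the proof of Lemma 3, and it is symmetric in our bilinear form. Eliminating the complement of $u$ reduces the pole condition to an analytic scalar equation for $z=B-B_*$,

$$
z\,\langle u,\partial_BH\,u\rangle-\langle u,Wu\rangle+O\big(|z|^2+|z|L^{-2}+\|Wu\|_{\mathcal H'}^2\big)=0 .
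$$

Rouché's theorem gives the claim.

(b) The eigenfunction $u$ decays exponentially [20], and so do its derivatives. Hence $\|Qu\|\le L^{-n}\|\Lambda^nu\|$ for every $n$. The same reduction, with $z=E-E_*$ and $\partial_BH$ replaced by $-1$, gives the claim. ∎

Asymptotically, it is thus better to extract the three-body parameter from the pole than from a fit to the magnitude of $K_3$. Theorems 1 and 3 also show that a converged trimer energy or loss rate does not imply a converged $\operatorname{Re}D$.

### D. Range of validity

The theorems concern large $L$ at fixed potentials and fixed finite $a$. Their constants are not uniform in $a$ or in the well depth. The interpretation in Sec. III A suggests that the asymptotic regime begins when $2L/k$ exceeds both $|a|$ and the range of the exchange force, for the momenta $k$ that dominate $M_3$ and $M_7$.

In the $^7$Li singlet well, these momenta reach several hundred times $1/r_{\rm vdW}$. The cutoffs $L\le12$ of Ref. [3] should therefore not be extrapolated with Eqs. (16) and (17), and we do not settle the $M_F=0$ discrepancy. The correction (22) can still be evaluated at such cutoffs, but we have not shown that its convergence condition holds there. We expect shallow van der Waals models to reach the asymptotic regime much earlier.

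## IV. Conclusion

We have shown that the partial-wave truncation used in multichannel three-body calculations converges, and we have determined how fast. The errors in $D$ and $K_3$ follow the sharp laws (16) and (17), with coefficients fixed by two-body physics. Efimov poles converge at least as fast as $L^{-11}$, and trimer energies faster than any power. The hierarchy (22) reaches any prescribed algebraic order without enlarging the three-body kernel.

Two problems remain open. One is an error law that is uniform as $|a|\to\infty$. The other is the intermediate range of $L$ for very deep potentials, which governs present calculations for lithium.
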